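# A Floor on the Gamma-Ray Line of Triplet Scalar Dark Matter

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider dark matter (DM) annihilation into line photons in the Inert Triplet Model (ITM). For a heavy triplet the rate is set by a two-channel Sommerfeld factor, and such factors can have deep dips caused by interference. We derive an exact sum rule which shows that, for the leading-order potential at zero velocity, the line amplitude of the triplet has no zero at any mass. Before Sudakov corrections,
$$\sigma v_{\gamma\gamma}\ \ge\ \frac{8\pi}{3}\,\frac{\alpha^2\alpha_2^2}{m_W^2+\alpha_2^2M^2}$$
for every triplet mass $M$ and every perturbative Higgs portal coupling allowed by direct detection. The same result holds for the wino with half the coefficient. We then compare a sharper form of the bound, including Sudakov resummation, with the 2026 H.E.S.S. line limits. For an Einasto halo they exclude the ITM as all of the DM between 1 and 4 TeV, whatever the production mechanism.

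## 1. Introduction

About a quarter of the energy density of the universe is non-baryonic DM [1], for which the Standard Model (SM) has no candidate. A real $SU(2)_L$ triplet scalar, odd under a $Z_2$ symmetry, is one of the smallest additions that supply one [2,3].

Ayazi and Firouzabadi [4] compared invisible Higgs decay, LUX and the Fermi-LAT line search in this model. They found that the line is a stronger probe than direct detection for $52<M<63$ GeV, near the Higgs pole, and they obtained no line constraint at larger masses. Disappearing-track searches have since excluded masses below roughly 300 GeV [5].

For heavier triplets, annihilation is governed by the Sommerfeld effect [6,7]. Katayose et al. [8] computed it numerically with Higgs exchange included, and found a region that survives the limits from dwarf galaxies. Gaurav et al. [9] exclude the model in a scan that combines the thermal relic density with direct detection and limits on the $W^+W^-$ channel. The fermionic triplet, or wino, is strongly constrained by Galactic Centre data [10,11].

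These predictions are made point by point, and rates in coupled channels can have narrow dips. Ramsauer–Townsend dips occur for a triplet with a small mass splitting [12], and the line of the quintuplet varies sharply relative to its continuum [13]. For the wino with its physical splitting, Ref. [13] observed numerically that the ratio of the two Sommerfeld factors is smooth. We know of no proof that the triplet line is free of zeros, and of no lower bound that holds between all of its resonances.

Here we give both. The method is a multiplier identity of Morawetz type. Its one-channel ancestor is the relation between the wave function at the origin and the mean force [14]. The new ingredient is a multiplier that removes the interference term between the neutral and charged channels.

Section 2 defines the model. Section 3 treats direct detection, proves the sum rule and the bound, and compares them with data. Section 4 summarizes the results and their limitations.

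## 2. The model

We add to the SM a real triplet $T^a$ with zero hypercharge and no vacuum expectation value:
$$
\mathcal L=\mathcal L_{\rm SM}+\tfrac12(D_\mu T)^2-\tfrac12\left(\mu_T^2+\lambda_3|H|^2\right)T^aT^a-\tfrac14\lambda_2(T^aT^a)^2 . \tag{1}
$$
The neutral component $T^0$ is stable, with $M^2=\mu_T^2+\lambda_3v_0^2/2$. We use
$$
v_0=246\ {\rm GeV},\quad m_W=80.37\ {\rm GeV},\quad \alpha_2=0.0338,\quad c=\frac{m_W}{m_Z}=0.8814,
$$
together with $s^2=1-c^2$, $\alpha=s^2\alpha_2$ and $\rho=m_h/m_W=1.56$.

Gauge loops make $T^\pm$ heavier by $\delta\simeq\alpha_2m_W(1-c)/2$, usually quoted as 166 MeV [2]. We define $d=2\delta/(\alpha_2m_W)$ and $d_0=1-c=0.1186$, and allow
$$
|d-d_0|\le0.006 . \tag{2}
$$
This covers $153\le\delta\le169$ MeV.

Two more parameters measure the strength of gauge exchange and the relative strength of Higgs exchange:
$$
\epsilon=\frac{\alpha_2M}{m_W}\simeq0.42\,\frac{M}{\rm TeV},\qquad
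\eta=\frac{\lambda_3^2v_0^2}{16\pi\alpha_2M^2}\simeq0.0356\,\lambda_3^2\left(\frac{\rm TeV}{M}\right)^2 . \tag{3}
$$

## 3. Observables and analytic results

We make no assumption about how the relic density was produced. Direct detection is used only to limit $\eta$.

### 3.1 Direct detection

Higgs exchange gives the nucleon cross section
$$
\sigma_{SI}=\frac{\lambda_3^2f_N^2m_N^4}{4\pi m_h^4M^2}\simeq2.5\times10^{-43}\,\eta\ {\rm cm^2},\qquad f_N\simeq0.3 . \tag{4}
$$
At large mass the LZ limit [15] is about $3\times10^{-47}(M/{\rm TeV})\ {\rm cm^2}$. If $T^0$ is all of the DM, this requires $\eta<0.01$ for $M\le24$ TeV, with a margin of at least a factor of three. Electroweak loops [8] change the amplitude at $\eta=0.01$ by only about ten percent.

For $M\ge24$ TeV, the same inequality follows from $|\lambda_3|\le4\pi$. Eq. (3) also gives $\epsilon\eta\le|\lambda_3|\sqrt\eta/(4\pi)$. Every allowed perturbative coupling therefore satisfies
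$$
\eta\le0.01,\qquad \epsilon\eta\le0.1 . \tag{5}
$$

### 3.2 Annihilation into line photons

For $M\gg m_W$, the $s$-wave states $T^0T^0$ and $T^+T^-$ mix through the potential [8]
$$
V(r)=\begin{pmatrix}0&-\sqrt2\,\alpha_2\dfrac{e^{-m_Wr}}{r}\\[2mm]-\sqrt2\,\alpha_2\dfrac{e^{-m_Wr}}{r}&2\delta-\dfrac{\alpha}{r}-\alpha_2c^2\dfrac{e^{-m_Zr}}{r}\end{pmatrix}-\eta\,\alpha_2\frac{e^{-m_hr}}{r}\,\mathbf 1 . \tag{6}
$$
Set $x=m_Wr$, and write the reduced radial functions as $x\psi(x)$ for the neutral pair and $u(x)$ for the charged pair. At zero velocity the Schrödinger equation becomes
$$
(x^2\psi')'=-\sqrt2\,\epsilon\,e^{-x}u-\epsilon\eta\,xe^{-\rho x}\psi , \tag{7}
$$
$$
u''=\epsilon\,q\,u-\sqrt2\,\epsilon\,e^{-x}\psi ,\qquad q(x)=d-\frac{s^2+c^2e^{-x/c}+\eta e^{-\rho x}}{x}. \tag{8}
$$

We call a real solution *physical* if $\psi$ is regular at the origin, $u(0)=0$, and $u$ decays at infinity. Regular solutions form a two-dimensional space and decay is one linear condition, so a nonzero physical solution always exists. For it, $u$ and $u'$ fall exponentially, $\psi$ tends to a constant $\nu$, and $\psi'=O(x^{-2})$.

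The case $\nu=0$ is a zero-energy resonance, where the rate diverges. Otherwise we normalize to $\nu=1$. The Sommerfeld factors are then $s_{00}=\psi(0)$ and $s_{0\pm}=A\equiv u'(0)$.

Only the charged pair annihilates into photons at tree level, with $\sigma v=2\pi\alpha^2/M^2$. Including the factor 2 for identical incoming particles,
$$
\sigma v_{\gamma\gamma}=\frac{4\pi\alpha^2}{M^2}A^2,\qquad
\sigma v_{\rm line}\equiv\sigma v_{\gamma\gamma}+\tfrac12\sigma v_{\gamma Z}=\frac{4\pi\alpha\alpha_2}{M^2}A^2 . \tag{9}
$$

**Main result.** *Let $\epsilon>0$ and assume (2) and (5). Every nonzero physical solution has $A\ne0$. If $\nu=1$, then for every $t\in[0,1]$,*
$$
A^2\ \ge\ \frac{1-3\eta-1.4\,\epsilon\eta}{B(\epsilon,t)}, \tag{10}
$$
*where*
$$
B(\epsilon,t)=0.913\left(1-\frac t\epsilon\right)^2+\frac{1.013}{\epsilon^2}-\frac{0.622+1.2\,t}{\epsilon}+0.273+0.25\,t+0.426\,t^2 . \tag{11}
$$

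The numerator in (10) is at least $0.83$, and $B(\epsilon,0)\le1.186\,(1+\epsilon^{-2})$. Hence
$$
A^2\ge\frac23\,\frac{\epsilon^2}{1+\epsilon^2}, \tag{12}
$$
which is the bound in the abstract. The next two subsections contain the proof. Integrals without limits run over $0<x<\infty$.

### 3.3 A sum rule for the line amplitude

Consider
$$
\mathcal H=x^2\psi'^2+u'^2+2\sqrt2\,\epsilon\,e^{-x}\psi u-\epsilon\,q\,u^2 .
$$
Equations (7) and (8) give
$$
\mathcal H'=-2x\psi'^2-\epsilon\,q'u^2-2\sqrt2\,\epsilon\,e^{-x}\psi u-2\epsilon\eta\,xe^{-\rho x}\psi\psi',
$$
$$
(uu')'=u'^2+\epsilon\,q\,u^2-\sqrt2\,\epsilon\,e^{-x}\psi u .
$$
The interference term $\psi u$ has no definite sign. To remove it, we form
$$
N=\left(1+\frac x4\right)\mathcal H-\frac{3+x}{2}\,uu'+\frac{u^2}{4}. \tag{13}
$$
In $N'$ the terms proportional to $uu'$ cancel, and the coefficient of $\sqrt2\,\epsilon\,e^{-x}\psi u$ is
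$$
\frac12-2\left(1+\frac x4\right)+\frac{3+x}{2}=0 .
$$

The boundary conditions give $N(0)=A^2$ and $N(\infty)=0$. Integrating $-N'$ yields the exact sum rule
$$
A^2=I+E, \tag{14}
$$
with
$$
I=\int\left[\left(2x+\frac{x^2}{4}\right)\psi'^2+\left(\frac54+\frac x2\right)u'^2+\epsilon\,\Omega\,u^2\right]dx, \tag{15}
$$
$$
\Omega=\left(1+\frac x4\right)q'+\left(\frac74+\frac x2\right)q,\qquad
E=2\epsilon\eta\int\left(1+\frac x4\right)xe^{-\rho x}\psi\psi'\,dx . \tag{16}
$$
The weight $\Omega$ does not depend on $\epsilon$. One check of its sign therefore covers all masses.

**Positivity of the weight.** We show that
$$
\Omega(x)>0.04\qquad\text{for all }x>0,\quad d\ge0.1126,\quad \eta\le0.01 . \tag{17}
$$
Substituting $q$ into (16) gives
$$
x^2\Omega=\frac d4x^2(7+2x)+s^2y_0+c^2y_{1/c}+\eta\,y_\rho,
$$
$$
y_b(x)=e^{-bx}\left[1+\left(b-\tfrac32\right)x-\tfrac14(2-b)x^2\right].
$$
This increases with $d$, so it is enough to take $d=0.1126$. Then $x^2(\Omega-0.04)=G+\eta y_\rho$, where to five decimals
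$$
G=0.22313-0.33470\,x+0.04548\,x^2+0.05630\,x^3+0.77687\,y_{1/c}.
$$
The function $G$ is convex on $x>0$, because
$$
y_{1/c}''=e^{-x/c}\left(1.68+0.51\,x-0.28\,x^2\right)\ge-0.1\,x .
$$
We have $G(1.4)=0.0084$, $G'(1.4)=-0.042$ and $G'(1.5)=0.044$. The minimum of $G$ thus lies in $[1.4,1.5]$, and the tangent at $1.4$ shows that it exceeds $0.004$.

Since $\rho>3/2$, we also have $\eta y_\rho\ge-\frac{\eta}{8}x^2e^{-3x/2}>-0.0004$. This proves (17).

All three terms of $I$ are therefore non-negative. For $\eta=0$ the absence of zeros follows at once: $A=0$ forces $u=0$, and then (8) forces $\psi=0$.

**The Higgs term.** The Cauchy–Schwarz inequality and $\ln(1+y)\le\sqrt y$ give
$$
|\psi(x)-\nu|^2\le I\int_x^\infty\frac{dy}{2y+y^2/4}=\frac I2\ln\left(1+\frac8x\right)\le I\sqrt{\frac2x}. \tag{18}
$$
We also have
$$
\frac{x^2(1+x/4)^2}{2x+x^2/4}\le\frac x2+\frac{x^2}{4}.
$$
Applying Cauchy–Schwarz to $E$, and then (18) with the triangle inequality, we obtain
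$$
|E|\le2\epsilon\eta\sqrt I\left[\int\left(\frac x2+\frac{x^2}4\right)e^{-3x}\psi^2dx\right]^{1/2}
\le\epsilon\eta\sqrt I\left(0.55\,|\nu|+0.78\sqrt I\right). \tag{19}
$$
The two constants come from the integrals of $(x/2+x^2/4)e^{-3x}$ against $1$ and against $\sqrt{2/x}$, which are $2/27$ and $0.151$.

At a resonance $\nu=0$, so $A^2\ge(1-0.78\,\epsilon\eta)I>0$ for a nonzero solution. It remains to treat $\nu=1$.

### 3.4 The lower bound

The idea is to write the normalization $\nu=1$ as a linear functional of the solution whose size is controlled by $I$. Define
$$
\chi=xe^{-x/2},\qquad \zeta=\frac{1-e^{-3x/2}}{x},\qquad \Xi=-x^2\zeta'=1-\left(1+\tfrac32x\right)e^{-3x/2},
$$
and let $J=\int\Xi\,\psi'dx$.

Since $\Xi'=\frac94xe^{-3x/2}$, we have $\int e^{-x}\chi\psi\,dx=\frac49(1-J)$. Multiplying (8) by $\chi$ and (7) by $\zeta$, and integrating by parts, gives
$$
1-J=\frac{9}{4\sqrt2}\int\left(\frac{\chi'u'}{\epsilon}+q\chi u\right)dx, \tag{20}
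$$
$$
J=-\sqrt2\,\epsilon\int e^{-x}\zeta u\,dx-\epsilon\eta K,\qquad K=\int\left(1-e^{-3x/2}\right)e^{-\rho x}\psi\,dx . \tag{21}
$$

Let $q_0$ denote $q$ at $d=d_0$ and $\eta=0$, and put $\beta=\frac12+\frac1c$. We introduce
$$
\begin{aligned}
f_1&=\chi'=\left(1-\tfrac x2\right)e^{-x/2},\\
f_2&=\int_x^\infty q_0\chi\,dy=\left(2d_0x+4d_0-2s^2\right)e^{-x/2}-\frac{c^2}{\beta}e^{-\beta x},\\
f_3&=\frac89\int_x^\infty e^{-y}\zeta\,dy=\frac89\left[E_1(x)-E_1\!\left(\tfrac52x\right)\right],
\end{aligned}
$$
where $E_1$ is the exponential integral.

In (20), split $J=(1-t/\epsilon)J+(t/\epsilon)J$ and use (21) for the second part. Integrating by parts with $u(0)=0$, we find
$$
1=\left(1-\frac t\epsilon\right)J+\frac{9}{4\sqrt2}\int\left[\left(\frac{f_1}{\epsilon}+f_2-tf_3\right)u'+(q-q_0)\chi u\right]dx-t\eta K . \tag{22}
$$

We now apply Cauchy–Schwarz with the three weights in (15), using $\frac54+\frac x2\ge\frac54$ and (17). The result is
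$$
1\le\sqrt{\tilde B\,I}+\eta|K|, \tag{23}
$$
$$
\tilde B=C_0\left(1-\frac t\epsilon\right)^2+\frac{81}{40}\left\|\frac{f_1}{\epsilon}+f_2-tf_3\right\|^2+\frac{81}{32}\,\frac{\|(q-q_0)\chi\|^2}{0.04\,\epsilon}. \tag{24}
$$
Here $\|\cdot\|$ is the $L^2$ norm and $C_0=\int\Xi^2/(2x+x^2/4)\,dx$. We bound the three terms of (24) in turn.

*First term.* Integration by parts gives $C_0=\frac12\int(\Xi^2)'\ln(1+8/x)\,dx$. The function $(\Xi^2)'$ is a probability density with $\langle x\rangle=\frac{11}{6}$ and $\langle\ln x\rangle=\frac34-\gamma_E+\ln\frac43$. Jensen's inequality for $\ln(8+x)$ then gives
$$
C_0\le\frac12\left(\ln\frac{59}{8}+\gamma_E-\frac34\right)<0.913 .
$$

*Second term.* The inner products follow from
$$
\int E_1(ax)e^{-bx}dx=\frac1b\ln\left(1+\frac ba\right),
$$
$$
\int E_1(ax)E_1(bx)\,dx=\frac1b\ln\left(1+\frac ba\right)+\frac1a\ln\left(1+\frac ab\right),
$$
and the derivative of the first formula with respect to $b$. They are
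$$
\langle f_i,f_j\rangle=\begin{pmatrix}1/2&-0.156436&8/27\\-0.156436&0.133750&-0.061554\\8/27&-0.061554&0.209902\end{pmatrix}.
$$
The second term of (24) is therefore
$$
\frac{1.0125}{\epsilon^2}-\frac{0.63357+1.2\,t}{\epsilon}+0.27084+0.24929\,t+0.42505\,t^2 .
$$

*Third term.* By (2) and (5), $\|(q-q_0)\chi\|\le0.006\sqrt2+0.005$. This term is at most $0.01151/\epsilon$.

Adding the three terms and comparing with (11) gives $\tilde B\le B-0.002$.

Next, (18) and $\rho>3/2$ give $|K|\le0.34+0.44\sqrt I$, so (23) becomes
$$
1-0.34\,\eta\le\sqrt I\left(\sqrt{\tilde B}+0.44\,\eta\right).
$$
Since $(\sqrt{\tilde B}+0.44\,\eta)^2\le(1+\eta)(\tilde B+0.2\,\eta)\le(1+\eta)B$, we conclude that
$$
I\ge\frac{1-2\eta}{B(\epsilon,t)} . \tag{25}
$$

At $t=0$, Eq. (25) implies $I^{-1/2}\le1.101\,(1+1/\epsilon)$. Inserting this into (19) gives $|E|\le\eta\,(0.61+1.39\,\epsilon)\,I$. Together with (14) and (25), this proves (10). $\blacksquare$

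**A check at weak coupling.** As $\epsilon\to0$ at $\eta=0$, the solution is $u\simeq A(e^{-\sqrt{\epsilon d}\,x}-e^{-x})$ with $A\simeq\sqrt2\,\epsilon$. The three terms of (15), divided by $A^2$, tend to $0$, $\frac78$ and $\frac18$, in agreement with the sum rule. The bound (10) tends to $\epsilon^2/1.013$, about half of the exact value.

### 3.5 Comparison with H.E.S.S.

At TeV masses, electroweak Sudakov logarithms reduce the rate (9). At next-to-leading logarithmic (NLL) order they also bring in $\psi(0)$, so we must check that the new term cannot cancel $A$.

We use Eqs. (8), (12), (14) and (15) of Ref. [16], with matching scales $2M$ and $m_Z$. They apply to the scalar triplet because the anomalous dimensions and the tree-level isospin structure do not depend on the DM spin. The scalar case is treated directly in Ref. [17]. With the tree-level couplings evaluated at $m_Z$, those formulas can be written as
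$$
\sigma v_{\rm line}=\frac{4\pi\alpha\alpha_2}{M^2}\,e^{2\Phi}\left|A+\frac{R-1}{3}\left(A-\sqrt2\,\psi(0)\right)\right|^2 . \tag{26}
$$
Here $z=\alpha_2(m_Z)/\alpha_2(2M)$, $R=z^{6(1-i\pi)/b_0}$, and
$$
\begin{aligned}
\Phi={}&-\frac{16\pi(z\ln z+1-z)}{b_0^2\alpha_2}-\frac{4b_1}{b_0^3}\left(\ln z-z-\tfrac12\ln^2z+1\right)\\
&-\frac{\Gamma_1}{2b_0^2}(z-\ln z-1)+\frac{\alpha_2}{\pi}\ln\frac{2M}{m_Z}\,\ln c^2,
\end{aligned}
$$
with $b_0=\frac{19}{6}$, $b_1=-\frac{35}{6}$ and $\Gamma_1=8\left(\frac{70}{9}-\frac23\pi^2\right)$.

Both $A$ and $\psi(0)$ are real. Minimizing (26) over all real values of $\psi(0)$ gives
$$
\sigma v_{\rm line}\ge\frac{4\pi\alpha\alpha_2}{M^2}\,F A^2,\qquad F=e^{2\Phi}\,\frac{({\rm Im}\,R)^2}{|R-1|^2}. \tag{27}
$$
Between 1 and 10 TeV, $R-1$ is almost purely imaginary, and the minimization costs less than 3%. Table 1 evaluates (10) and (27) at the least favorable value $\eta=0.01$.

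**Table 1.** Lower bounds valid for all parameters satisfying (2) and (5). Entries are rounded down.

| $M$ (TeV) | $t$ | $A^2\ge$ | $F$ | $\sigma v_{\rm line}\ge$ (cm³/s) |
|---|---|---|---|---|
| 1 | 0.6 | 0.29 | 0.64 | $7.0\times10^{-27}$ |
| 2 | 1 | 3.8 | 0.52 | $1.9\times10^{-26}$ |
| 2.5 | 1 | 7.0 | 0.49 | $2.0\times10^{-26}$ |
| 3 | 1 | 5.2 | 0.46 | $1.0\times10^{-26}$ |
| 4 | 1 | 2.5 | 0.41 | $2.4\times10^{-27}$ |
| 5 | 1 | 1.6 | 0.38 | $9.5\times10^{-28}$ |
| 10 | 0.5 | 0.92 | 0.28 | $9.9\times10^{-29}$ |

The masses between the entries are also controlled. At $t=1$ the floor is inversely proportional to
$$
\epsilon^2B(\epsilon,1)=1.862\,\epsilon^2-3.648\,\epsilon+1.926 .
$$
On $1\le M\le4$ TeV this convex function is largest at 4 TeV, while $F$ and the numerator of (10) decrease with $M$. Therefore
$$
\sigma v_{\rm line}>2.4\times10^{-27}\ {\rm cm^3/s}\qquad\text{for all }1\le M\le4\ {\rm TeV}. \tag{28}
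$$

For an Einasto profile, the H.E.S.S. Inner Galaxy Survey [11] gives upper limits of $2.3\times10^{-28}\ {\rm cm^3/s}$ at 1 TeV and $2.4\times10^{-27}\ {\rm cm^3/s}$ at 10 TeV. We use only these two quoted values, and take the limit at intermediate masses to be no weaker than at 10 TeV. Eq. (28) then excludes $T^0$ as all of the DM throughout 1–4 TeV. This range contains the thermal mass for small $\lambda_3$, about 2.5 TeV [7,8].

At 1 TeV the floor is 30 times the limit. A power-law interpolation of the two quoted limits would give a similar factor at 2.5 TeV, and would move the upper edge of the exclusion to just below 5 TeV.

## 4. Concluding remarks

We have derived an exact sum rule, Eq. (14), for the line amplitude of triplet DM. It shows that the amplitude has no zero at any mass, and it leads to the explicit floor (10). The line constraint of Ref. [4] applied in an 11 GeV window near the Higgs pole. The floor holds across all Sommerfeld resonances and for every allowed portal coupling, with no input from the relic density.

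Setting $\eta=0$ and halving (9) gives the corresponding result for the wino. In particular the ratio $s_{00}/s_{0\pm}$ has no poles, as was seen numerically in Ref. [13]. The physical mass splitting is essential to the proof. For much smaller $\delta$ the weight $\Omega$ changes sign, and this is the regime where dips have been found [12].

The inequalities (10) and (12) are exact statements about the leading-order potential at zero velocity. Their use as physical rates requires $M\gg m_W$ and $Mv\ll m_W$. It also neglects loop corrections to the potential and hard corrections beyond NLL, including those from $\lambda_2$ and $\lambda_3$. The H.E.S.S. exclusion depends on the halo profile and weakens for a large core.

The floor is not optimal, and a numerical solution at a given parameter point will give a larger rate. By analogy with a single Yukawa potential, we expect the minima of $A^2$ to grow in proportion to $M$, but we have proved only that they stay above a constant.

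## References

[1] Planck Collaboration, arXiv:1807.06209.

[2] M. Cirelli, N. Fornengo and A. Strumia, hep-ph/0512090.

[3] T. Araki, C. Q. Geng and K. I. Nagao, arXiv:1102.4906.

[4] S. Y. Ayazi and S. M. Firouzabadi, *Footprint of Triplet Scalar Dark Matter in Direct, Indirect Search and Invisible Higgs Decay* (2015); see also arXiv:1408.0654.

[5] C.-W. Chiang, G. Cottin, Y. Du, K. Fuyuto and M. J. Ramsey-Musolf, arXiv:2003.07867.

[6] J. Hisano, S. Matsumoto, M. M. Nojiri and O. Saito, hep-ph/0412403.

[7] M. Cirelli, A. Strumia and M. Tamburini, arXiv:0706.4071.

[8] T. Katayose, S. Matsumoto, S. Shirai and Y. Watanabe, arXiv:2105.07650.

[9] Gaurav, N. Shrivastava, R. Srivastava and S. Yadav, arXiv:2605.29031.

[10] T. Cohen, M. Lisanti, A. Pierce and T. R. Slatyer, arXiv:1307.4082; J. Fan and M. Reece, arXiv:1307.4400; *Wino and Real Minimal Dark Matter Excluded by Fermi Gamma-Ray Observations*, arXiv:2507.15934.

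[11] H.E.S.S. Collaboration, arXiv:2608.07234.

[12] E. J. Chun, J.-C. Park and S. Scopel, arXiv:1210.6104.

[13] M. Baumgart, N. L. Rodd, T. R. Slatyer and V. Vaidya, arXiv:2309.11562.

[14] C. S. Morawetz, Proc. Roy. Soc. A 306 (1968) 291; C. Quigg and J. L. Rosner, Phys. Rept. 56 (1979) 167.

[15] LZ Collaboration, arXiv:2410.17036.

[16] G. Ovanesyan, T. R. Slatyer and I. W. Stewart, arXiv:1409.8294.

[17] M. Bauer, T. Cohen, R. J. Hill and M. P. Solon, arXiv:1409.7392.
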